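\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The distribution of the error term in the divisor problem]{A short proof of Lamzouri's theorems on the distribution of the error term in the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamzouri bounded the discrepancy between the distribution of the error term in the Dirichlet divisor problem and that of its random model, and estimated its large deviations in a uniform range. We give a short proof of both theorems, in a slightly stronger form. They follow from a single inequality between the two distribution functions, which comes from one application of Taylor's formula. The argument also applies to the circle problem and to the second moment of the Riemann zeta function.
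\end{abstract}

\maketitle

\section{Introduction}

Let $d(n)$ be the number of divisors of $n$, and $\gamma$ be Euler's constant. The Dirichlet divisor problem concerns the size of
$$\Delta(x):=\sum_{n\leq x}d(n)-x(\log x+2\gamma-1),$$
which is expected to be $O_\ep(x^{1/4+\ep})$. Throughout, we write $\log_j$ for the $j$-fold iterated logarithm and put
$$\kappa:=\tfrac34(2^{4/3}-1)=1.139\ldots.$$
Refining a theorem of Soundararajan \cite{So}, Lamzouri \cite{La2} showed that $\Delta(x)=\Omega_+((x\log x)^{1/4}(\log_2x)^{\kappa})$. He had earlier conjectured in \cite{La1} that this is the true maximal order. The present note gives a simpler proof of the two main theorems of \cite{La1}, which describe the distribution of $F(t):=t^{-1/4}\Delta(t)$.

\subsection{The rate of convergence to the limiting distribution}
Let $T$ be large, and let $\pr_T$ and $\ex_T$ denote probability and expectation when $t$ is chosen uniformly in $[T,2T]$. We set
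$$a_m:=\frac{d(m)}{\pi\sqrt2\,m^{3/4}}\quad\text{and}\quad F_M(t):=\sum_{m\leq M}a_m\cos\left(4\pi\sqrt{mt}-\frac{\pi}{4}\right).$$
The truncated Vorono\"i formula \cite[(12.4.4)]{Ti} gives
\begin{equation}\label{Eq:Voronoi}
F(t)=F_T(t)+O(T^{-1/5})\qquad (T\leq t\leq 2T).
\end{equation}
By Besicovitch's theorem \cite{Be}, the square roots of the square-free positive integers are linearly independent over $\mathbb{Q}$. This suggests the random model
\begin{equation}\label{Eq:Model}
F_{\X}:=\sum_{n\text{ square-free}}\ \sum_{q=1}^{\infty}a_{nq^2}\cos\left(2\pi q\X_n-\frac{\pi}{4}\right),
\end{equation}
where the $\X_n$ are independent and uniform on $[0,1]$. The series converges almost surely and in $L^2$. Heath-Brown \cite{HB} proved that $F(t)$ tends to $F_{\X}$ in distribution, and Lau \cite{Lau2} showed that the discrepancy
$$D_F(T):=\sup_{u\in\mathbb{R}}\big|\pr_T(F(t)\leq u)-\pr(F_{\X}\leq u)\big|$$
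is $O((\log_3T)^{3/4}(\log_2T)^{-1/8})$. Theorem 1.2 of \cite{La1} is the following bound with $9/4$ in place of $\kappa+1=2.139\ldots$.

\begin{thm}\label{Thm:Discrepancy}
For large $T$,
$$D_F(T)\ll\frac{(\log_3T)^{\kappa+1}}{(\log_2T)^{3/4}}.$$
\end{thm}

A further factor $\log_3T$ is saved in Remark \ref{Rem:Esseen}.

\subsection{Large values of $\Delta(t)$}
Let
$$\psi(V):=V^4(\log V)^{-4\kappa}=V^4(\log V)^{-3(2^{4/3}-1)}.$$
Lau \cite{Lau1} proved that $-\log\pr(\pm F_{\X}>V)\asymp\psi(V)$ for large $V$; according to \cite{La1}, Montgomery found this independently. Theorem 1.3 of \cite{La1} extends the estimate from the model to $F(t)$. It is the next result with the exponent $\kappa$ in the range of $V$ lowered to $2^{4/3}-7/4=0.769\ldots$.

\begin{thm}\label{Thm:LargeDeviations}
There are constants $b_1,b_2,b_3,b_4>0$ with the following property. If $T$ is large and $b_1\leq V\leq b_2(\log_2T)^{1/4}(\log_3T)^{\kappa}$, then for either choice of sign
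$$\exp(-b_3\psi(V))\leq\pr_T(\pm F(t)>V)\leq\exp(-b_4\psi(V)).$$
\end{thm}

\subsection{The circle problem and the second moment of the zeta function}
Let $r(m)$ count the representations of $m$ as a sum of two squares. Define $P(x):=\sum_{m\leq x}r(m)-\pi x$ and
$$E(x):=\int_0^x\left|\zeta\left(\tfrac12+it\right)\right|^2dt-x\log\frac{x}{2\pi}-(2\gamma-1)x.$$
The model $P_{\X}$ is obtained from \eqref{Eq:Model} by taking $a_m=-r(m)/(\pi m^{3/4})$ and changing $-\pi/4$ to $\pi/4$. The model $E_{\X}$ is obtained by taking $a_m=(2/\pi)^{1/4}(-1)^md(m)m^{-3/4}$.

\begin{thm}\label{Thm:Analogues}
Theorems \ref{Thm:Discrepancy} and \ref{Thm:LargeDeviations} hold for $t^{-1/4}E(t)$ and $E_{\X}$. They also hold for $t^{-1/4}P(t)$ and $P_{\X}$, provided that $\kappa$ is replaced by $\frac34(2^{1/3}-1)$ everywhere, including in $\psi(V)=V^4(\log V)^{-4\kappa}$.
\end{thm}

This covers Theorems 1.5, 1.6, 1.8 and 1.9 of \cite{La1}, with one reservation. In the range of Theorem 1.6 there, the exponent of $\log_3T$ is printed as $2^{4/3}-17/12$. This appears to be a misprint for $2^{1/3}-17/12$, which is what the argument of \cite{La1} gives. Our range contains the corrected one, and we do not claim the printed one.

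\subsection{Remarks on the proof}
We keep Lamzouri's starting point: truncations of $F(t)$ and $F_{\X}$ have almost the same moments up to order about $\log_2T$. In \cite{La1} these moments are used to evaluate the complex Laplace transform of $F(t)$ outside an exceptional set, and this is the longest part of the argument. The theorems are then derived separately, from the Berry--Esseen, Chernoff and Paley--Zygmund inequalities and Lau's bounds for the Laplace transform of $F_{\X}$.

We replace these steps by Lemma \ref{Lem:Comparison}, which passes directly from moments to distribution functions. Its proof applies Taylor's formula to a step function smoothed by the Jackson-type kernel $(\sin x/x)^{2\ell}$. The remainder is bounded on the whole line by a single even power, so no large values have to be removed. Smoothing by a band-limited kernel before a Taylor expansion is a known device in the study of bounded independence; see Kane, Nelson and Woodruff \cite{KNW} and Diakonikolas, Kane and Nelson \cite{DKN}. The point here is to leave $\ell$ free. The error is then $O(e^{-\ell})$, and the two theorems correspond to two choices of $\ell$.

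The proofs of Theorems \ref{Thm:Discrepancy} and \ref{Thm:LargeDeviations} use no result of \cite{La1}. We also prove the facts we need from \cite{HB} and \cite{Lau1}, whose counterparts are quoted in \cite{La1}, so that \eqref{Eq:Voronoi} is our only input about $\Delta$.

\section{Moments and tails of the random series}

Let $w_1\geq w_2\geq\cdots$ be the numbers $a_n$, for square-free $n$, in decreasing order, and put $H(x):=x^{1/4}(\log 2x)^{\kappa}$. Ordering the coefficients by size is an idea used in \cite{So} and \cite{La2}. The following lemma is an elementary, weaker variant of a theorem of Balasubramanian and Ramachandra \cite{BaRa}.

\begin{lem}\label{Lem:Order}
We have $w_j\asymp H(j)/j$ for $j\geq1$. Consequently, for $k\geq 1$,
\begin{equation}\label{Eq:Sums}
\sum_{j\leq k}w_j\asymp H(k)\quad\text{and}\quad\sum_{j>k}w_j^2\asymp\frac{H(k)^2}{k}.
\end{equation}
\end{lem}

\begin{proof}
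In this proof $m$ and $n$ are square-free. Let $z=2^{4/3}$ and $h(n)=\prod_{p\mid n}(z/p)$, so that $a_n\asymp h(n)^{3/4}$ and $1/n\leq h(n)\leq2$. We show that for large $x$, the number $A$ of $n$ with $h(n)\geq1/x$ satisfies $A\asymp x(\log x)^{z-1}$. The $j$-th largest value of $h$ is then $\asymp(\log 2j)^{z-1}/j$, and the lemma follows.

If $n=pm$ is counted by $A$, then $p\leq zxh(m)\leq6x$. Hence $n$ divides $Q=\prod_{p\leq6x}p$, and the estimates of Chebyshev and Mertens give
$$\log A!\leq\sum_{h(n)\geq1/x}\log n\leq\sum_{m\mid Q}\ \sum_{p\leq zxh(m)}\log p\ll x\prod_{p\leq6x}\left(1+\frac zp\right)\ll x(\log x)^z.$$
Either $A\leq x$ or $\log A!\gg A\log x$, and in both cases $A\ll x(\log x)^{z-1}$.

Conversely, let $m\leq\sqrt x$ and $xh(m)<p\leq2xh(m)$. Then $p>\sqrt x$, so the products $pm$ are distinct and square-free, and they are counted by $A$. Thus
$$A\gg\frac{x}{\log x}\sum_{m\leq\sqrt x}h(m)\gg x(\log x)^{z-1}.$$
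The last step is standard. Indeed, give each divisor $m$ of $\prod_{p\leq x^{1/20}}p$ the weight $h(m)$. The total weight is $\asymp(\log x)^z$, and the weighted mean of $\log m$ is at most $z\sum_{p\leq x^{1/20}}(\log p)/p\leq\frac14\log x$. So at least half of the weight lies on $m\leq\sqrt x$.
\end{proof}

Let $F_{M,\X}$ be the part of \eqref{Eq:Model} with $nq^2\leq M$, and write $\|Z\|_k=(\ex|Z|^k)^{1/k}$. Parts 2 and 3 of the next result are due to Lau \cite{Lau1} and Heath-Brown \cite{HB} respectively, and a reader who accepts them needs only part 1. As in the work of Montgomery and Odlyzko \cite{MoOd}, we separate the $k$ largest terms of the series from the rest.

\begin{pro}\label{Pro:Model}
The random model has the following properties.
\begin{itemize}
\item[1.] $\|F_{M,\X}\|_k\ll H(k)$, uniformly for integers $k\geq1$ and $1\leq M\leq\infty$.
\item[2.] There are $c_1,c_2>0$ such that $e^{-c_1\psi(V)}\leq\pr(\pm F_{\X}>V)\leq e^{-c_2\psi(V)}$ for all large $V$.
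\item[3.] $F_{\X}$ has a bounded density.
\end{itemize}
\end{pro}

\begin{proof}
Let $Z_j$ be the inner sum in \eqref{Eq:Model} for the $n$ that corresponds to $w_j$. The $Z_j$ are independent, and $F_{\X}=\sum_jZ_j$ in $L^2$. Since $a_{nq^2}\leq a_nd(q^2)q^{-3/2}$ and the cosines are orthogonal, there is a constant $C\geq1$ such that
\begin{equation}\label{Eq:Z}
\ex Z_j=0,\qquad |Z_j|\leq Cw_j,\qquad \ex Z_j^2\geq w_j^2/2.
\end{equation}
These properties also hold for $-Z_j$, so we only consider the plus sign in part 2.

1. Hoeffding's inequality \cite{Ho} states that if the $U_j$ are independent with mean zero, $|U_j|\leq u_j$ and $\sigma^2=\sum u_j^2$, then $\pr(|\sum U_j|>v\sigma)\leq2e^{-v^2/2}$ for $v>0$. On integrating, this gives $\|\sum U_j\|_k\ll\sigma\sqrt k$. Therefore, by \eqref{Eq:Sums},
$$\|F_{\X}\|_k\ll\sum_{j\leq k}w_j+\Big(k\sum_{j>k}w_j^2\Big)^{1/2}\ll H(k).$$
We have used only independence and the first two properties in \eqref{Eq:Z}, and these survive truncation to $nq^2\leq M$.

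2. By \eqref{Eq:Z} we have $\ex\max(Z_j,0)=\frac12\ex|Z_j|\geq w_j/(4C)$. As $Z_j\leq Cw_j$, it follows that $Z_j>w_j/(8C)$ with probability at least $1/(8C^2)$. We impose this condition for each $j\leq k$. For large $k$, Chebyshev's inequality shows that the independent event $\sum_{j>k}Z_j\geq-1$ has probability at least $1/2$. This gives the first of the bounds
$$\pr\big(F_{\X}>c_3H(k)\big)\geq\tfrac12(8C^2)^{-k},\qquad \pr\big(F_{\X}>c_4H(k)\big)\leq e^{-k},$$
for suitable $c_3,c_4>0$. The second follows from part 1 and Markov's inequality. For fixed $c>0$ we have $H(c\psi(V))\sim4^{\kappa}c^{1/4}V$ as $V\to\infty$. We conclude by taking $k=\lceil c\psi(V)\rceil$, with $c$ large in the first bound and small in the second.

3. Let $\alpha$ be real with $|\alpha|$ large. For $j>\alpha^2$ we have $|\alpha Z_j|\leq1$, and so $|\ex e^{i\alpha Z_j}|\leq1-\frac13\alpha^2\ex Z_j^2\leq\exp(-\alpha^2w_j^2/6)$. By \eqref{Eq:Sums} we get $|\ex e^{i\alpha F_{\X}}|\leq e^{-c|\alpha|}$ for some $c>0$. Fourier inversion now gives a bounded density.
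\end{proof}

\section{The truncation of $F(t)$ and its moments}

From now on $T$ is large, $M:=(\log T)^6$, and $K$ is the even integer with $\log_2T\leq K<\log_2T+2$. We first check that little is lost by truncating at $M$.

\begin{lem}\label{Lem:Truncation}
Both $\ex_T|F(t)-F_M(t)|^2$ and $\ex|F_{\X}-F_{M,\X}|^2$ are $O((\log T)^{-2})$.
\end{lem}

\begin{proof}
By orthogonality, the second quantity is $\frac12\sum_{m>M}a_m^2\ll M^{-1/3}$. For the first we use the mean value theorem of Montgomery and Vaughan \cite{MoVa}: if the real numbers $\lambda_m$ are at least $\eta$ apart, then for any interval $I$,
$$\int_I\Big|\sum_m b_me^{i\lambda_mu}\Big|^2du\ll\big(|I|+\eta^{-1}\big)\sum_m|b_m|^2.$$
The numbers $4\pi\sqrt m$ with $m\leq T$ are at least $T^{-1/2}$ apart. Substituting $t=u^2$ therefore gives $\ex_T|F_T(t)-F_M(t)|^2\ll\sum_{m>M}a_m^2$, and the result follows from \eqref{Eq:Voronoi}.
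\end{proof}

The next lemma is a version of \cite[Proposition 3.1]{La1}. The norm argument in its proof goes back to \cite[Lemma 5]{HB} and \cite[Lemma 3.5]{HuRu}.

\begin{lem}\label{Lem:Moments}
For every integer $1\leq j\leq K$ we have $\big|\ex_T(F_M(t)^j)-\ex(F_{M,\X}^j)\big|\leq T^{-1/3}$.
\end{lem}

\begin{proof}
Write the cosines as exponentials and expand both powers. The terms are indexed by signs $\ep_1,\dots,\ep_j$ and integers $m_\nu=n_\nu q_\nu^2\leq M$ $(1\leq \nu\leq j)$, with $n_\nu$ square-free. The two moments become linear combinations of
$$\ex_T\exp\big(4\pi i\theta\sqrt t\big)\quad\text{and}\quad\ex\exp\Big(2\pi i\sum_\nu\ep_\nu q_\nu\X_{n_\nu}\Big)$$
respectively, where $\theta=\sum_\nu\ep_\nu\sqrt{m_\nu}$. The coefficients are the same in both, and their absolute values sum to $(\sum_{m\leq M}|a_m|)^j\leq M^K$.

By Besicovitch's theorem, $\theta=0$ if and only if $\sum_{\nu:\,n_\nu=n}\ep_\nu q_\nu=0$ for every $n$. So both expectations equal $1$ when $\theta=0$. When $\theta\neq0$ the second vanishes, and the first is $O(1/(|\theta|\sqrt T))$ by integration by parts. In this case $\theta$ is a non-zero algebraic integer of degree at most $2^K$, whose conjugates have modulus at most $K\sqrt M\leq M$. Its norm is a non-zero integer, so $|\theta|\geq M^{-2^K}$. The moments thus differ by $O(M^{K+2^K}T^{-1/2})$. This is at most $T^{-1/3}$, because $2^K\leq4(\log T)^{\log2}$ and $\log 2<1$.
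\end{proof}

\section{Comparing the distribution functions of $F(t)$ and $F_{\X}$}

Both theorems will be read off from the following inequality.

\begin{thm}\label{Thm:Comparison}
Let $\delta:=c_0(\log_3T)^{\kappa}(\log_2T)^{-3/4}$, where $c_0$ is a suitable absolute constant. For all real $u$ and all integers $1\leq\ell\leq\log_2T$,
$$\pr(F_{\X}>u+\ell\delta)-7e^{-\ell}\leq\pr_T(F(t)>u)\leq\pr(F_{\X}>u-\ell\delta)+7e^{-\ell}.$$
The same holds for $-F(t)$ and $-F_{\X}$.
\end{thm}

It rests on a general fact about random variables with almost equal moments.

\begin{lem}\label{Lem:Comparison}
Let $k\geq2$ be even and $B\geq1$. Let $X$ and $Y$ be real random variables with $\|Y\|_k\leq B$ and $|\ex X^j-\ex Y^j|\leq e^{-2k}$ for $1\leq j\leq k$. Then for all real $u$ and all integers $1\leq\ell\leq k$,
$$\pr\left(X>u+\frac{192\,\ell B}{k}\right)\leq\pr(Y>u)+5e^{-\ell},$$
and the same holds with $X$ and $Y$ interchanged.
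\end{lem}

\begin{proof}
Put $R=k/(8B)$, and let $g$ be a smooth function on $\mathbb{R}$ with $|g^{(j)}|\leq R^j$ for $1\leq j\leq k$. Since $k$ is even, Taylor's formula gives
$$\Big|g(x)-\sum_{j<k}\frac{g^{(j)}(0)}{j!}x^j\Big|\leq\frac{R^kx^k}{k!}\qquad\text{for all }x\in\mathbb{R}.$$
Taking expectations, and using $k!\geq(k/e)^k$ and $e^2<8$, we obtain
\begin{equation}\label{Eq:Taylor}
|\ex g(X)-\ex g(Y)|\leq e^{-2k}\sum_{j=1}^k\frac{R^j}{j!}+\frac{2(RB)^k}{k!}\leq e^{R-2k}+2\left(\frac e8\right)^k\leq3e^{-k}.
\end{equation}

We now construct such a $g$ that is close to a step function. The function $s(x)=(\sin x/x)^{2\ell}$ is the characteristic function of a sum of $2\ell$ independent variables, each uniform on $[-1,1]$. Hence $|s^{(j)}|\leq(2\ell)^j$ for all $j\geq0$. In particular $s(x)\geq\max(0,1-2\ell|x|)$, so that $I:=\int_{\mathbb{R}}s(x)\,dx\geq1/(2\ell)$. The distribution function $G(x)=I^{-1}\int_{-\infty}^xs(y)\,dy$ therefore satisfies $|G^{(j)}|\leq(2\ell)^j$ for all $j\geq 1$, and
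$$G(-6)=1-G(6)\leq2\ell\int_6^{\infty}\frac{dy}{y^{2\ell}}\leq12\cdot36^{-\ell}\leq e^{-\ell}.$$
Take $g(x)=G\big(\frac{R}{2\ell}(x-u)-6\big)$. Then $|g^{(j)}|\leq R^j$, and
$$\mathbf{1}_{x>u+24\ell/R}-e^{-\ell}\leq g(x)\leq\mathbf{1}_{x>u}+e^{-\ell}\qquad\text{for all }x\in\mathbb{R}.$$
Since $24\ell/R=192\,\ell B/k$, both assertions follow from \eqref{Eq:Taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Comparison}]
By Lemma \ref{Lem:Moments} and part 1 of Proposition \ref{Pro:Model}, we may apply Lemma \ref{Lem:Comparison} to $X=F_M(t)$ and $Y=F_{M,\X}$, with $k=K$ and $B\asymp H(K)$. By Lemma \ref{Lem:Truncation} and Chebyshev's inequality, each of the events $|F(t)-X|>1/K$ and $|F_{\X}-Y|>1/K$ has probability $O(K^2(\log T)^{-2})$, which is at most $e^{-\ell}$. We choose $c_0$ so that $\delta\geq(192B+2)/K$. Then
\begin{align*}
\pr_T(F(t)>u+\ell\delta)&\leq\pr_T\left(X>u+\frac{192\,\ell B+1}{K}\right)+e^{-\ell}\\
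&\leq\pr\left(Y>u+\frac1K\right)+6e^{-\ell}\leq\pr(F_{\X}>u)+7e^{-\ell}.
\end{align*}
Replacing $u$ by $u-\ell\delta$ gives the upper bound. Exchanging the roles of $F(t)$ and $F_{\X}$ gives the lower bound. The same argument applies after changing the signs of all four variables.
\end{proof}

\section{Discrepancy and large deviations: Proofs of Theorems \ref{Thm:Discrepancy} and \ref{Thm:LargeDeviations}}

\subsection{The discrepancy}
\begin{proof}[Proof of Theorem \ref{Thm:Discrepancy}]
Since $F_{\X}$ has a bounded density, Theorem \ref{Thm:Comparison} gives $D_F(T)\ll\ell\delta+e^{-\ell}$. We take $\ell=\lceil\log_3T\rceil$.
\end{proof}

\begin{rem}\label{Rem:Esseen}
At the cost of invoking the Berry--Esseen inequality, the exponent $\kappa+1$ can be lowered to $\kappa$. Keep $X$, $Y$ and $B$ as in the proof of Theorem \ref{Thm:Comparison}, and let $0<|\alpha|\leq R=K/(8B)$. The bound \eqref{Eq:Taylor} applies to $g(x)=(R/\alpha)e^{i\alpha x}$. Together with Lemma \ref{Lem:Truncation}, it shows that $\ex_Te^{i\alpha F(t)}-\ex e^{i\alpha F_{\X}}\ll|\alpha|/\log T$. Hence
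$$D_F(T)\ll\frac1R+\int_{-R}^R\big|\ex_Te^{i\alpha F(t)}-\ex e^{i\alpha F_{\X}}\big|\frac{d\alpha}{|\alpha|}\ll\frac{(\log_3T)^{\kappa}}{(\log_2T)^{3/4}}.$$
\end{rem}

\subsection{Large deviations}
\begin{proof}[Proof of Theorem \ref{Thm:LargeDeviations}]
Put $W=(\log_2T)^{1/4}(\log_3T)^{\kappa}$, so that $\delta=c_0W/\log_2T$ and $\psi(W)\asymp\log_2T$. Let $b_1\leq V\leq b_2W$, where $b_1$ is large and $b_2\leq1$. We take $\ell=\lceil c_1\psi(2V)\rceil+3$. By part 2 of Proposition \ref{Pro:Model}, this ensures that $7e^{-\ell}\leq\frac12\pr(\pm F_{\X}>2V)$. Since $\psi(v)/v^2$ is increasing for large $v$, we have
$$\ell\ll\psi(V)\leq\frac{V^2}{W^2}\,\psi(W)\ll b_2\frac VW\log_2T,$$
with absolute implied constants. If $b_2$ is small enough, then $\ell\leq\log_2T$ and $\ell\delta\leq V/2$. Theorem \ref{Thm:Comparison} now gives
$$\tfrac12\,\pr(\pm F_{\X}>2V)\leq\pr_T(\pm F(t)>V)\leq\tfrac32\,\pr(\pm F_{\X}>V/2).$$
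The theorem follows from part 2 of Proposition \ref{Pro:Model}, as $\psi(2V)\asymp\psi(V/2)\asymp\psi(V)$.
\end{proof}

\section{The error terms $E(t)$ and $P(t)$: Proof of Theorem \ref{Thm:Analogues}}

The proof of Lemma \ref{Lem:Moments} is unaffected if $4\pi$ is replaced by another positive constant, $-\pi/4$ by another phase, and $a_m$ by the new coefficients. So it is enough to check Lemma \ref{Lem:Order}, the properties \eqref{Eq:Z} and Lemma \ref{Lem:Truncation} in each case. The $w_j$ now list the non-zero values of $|a_n|$ for square-free $n$.

\subsection{The second moment of $\zeta(1/2+it)$}
Here $|a_m|$ changes only by a constant factor, so Lemma \ref{Lem:Order} and \eqref{Eq:Z} remain valid. In place of \eqref{Eq:Voronoi} we use the estimate that Heath-Brown derived from Atkinson's formula (see \cite[Section 6]{HB}; it is quoted in this form in \cite[(6.1)]{La1}). For $N\leq U^{1/8}$, it states that
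$$\frac1U\int_U^{2U}\Big|\frac{E(u^2)}{\sqrt u}-\sum_{m\in\mathcal{S}}a_m\cos\left(u\sqrt{8\pi m}-\frac\pi4\right)\Big|^2du\ll N^{-1/8},$$
where $\mathcal{S}$ is the set of $m\leq N^4$ whose square-free part is at most $N$. We take $U=\sqrt T$ and $N=\lceil(\log T)^{16}\rceil$. Then $\mathcal{S}$ contains every $m\leq M$. By the Montgomery--Vaughan theorem, the remaining terms have mean square $\ll\sum_{m>M}a_m^2$. This gives Lemma \ref{Lem:Truncation}.

\subsection{The circle problem}
The analogue of \eqref{Eq:Voronoi} is the classical formula \cite[Chapter 13]{Iv}
$$t^{-1/4}P(t)=\sum_{m\leq T}a_m\cos\left(2\pi\sqrt{mt}+\frac\pi4\right)+O(T^{-1/5})\qquad(T\leq t\leq2T),$$
from which Lemma \ref{Lem:Truncation} follows as before. For square-free $n$ we have $r(nq^2)\leq r(n)d(q^2)$, which gives \eqref{Eq:Z}. Moreover, $a_n=0$ if $n$ has a prime factor $p\equiv3\pmod4$, and $|a_n|\asymp h(n)^{3/4}$ otherwise. We therefore repeat the proof of Lemma \ref{Lem:Order} using only the primes $p\not\equiv3\pmod4$. By the prime number theorem and Mertens' estimate for progressions modulo $4$, the only change is that $(\log x)^z$ becomes $(\log x)^{z/2}$. Since $z/2=2^{1/3}>1$, we obtain $A\asymp x(\log x)^{2^{1/3}-1}$. Thus Lemma \ref{Lem:Order} holds with $\frac34(2^{1/3}-1)$ in place of $\kappa$, and Theorem \ref{Thm:Analogues} follows. \qed

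\end{document}
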